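\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}

\title[Sum plus product]{A note on the representations of an integer as a sum plus a product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $xyz+x+y+z=n$ has $O(n^{60/191+\epsilon})$ solutions in positive integers, which saves a power of $n$ over the bound of Conrey and Shah. For the analogous equation in any number of variables we obtain the exponent $64/193$, again below $1/3$. The proof sieves the lattice points near a hyperbola for squares.
\end{abstract}

\maketitle

\section{Introduction}

For integers $k\geq 3$ and $n\geq 1$, let $R_k(n)$ be the number of solutions in positive integers of
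\begin{equation}\label{eq}
x_1\cdots x_k+x_1+\cdots+x_k=n.
\end{equation}
Without the linear terms, the number of solutions would be the divisor function $\tau_k(n)$, which is $O(n^{\epsilon})$. With them, multiplicativity is lost and much less is known. This note is about upper bounds for $R_k(n)$ that hold for every $n$.

The problem was raised by Conrey and Shah \cite{CS}. For $k=3$ and $k=4$ they conjectured that
\begin{equation}\label{conj}
R_k(n)\ll n^{\epsilon},
\end{equation}
and they confirmed this on average over $n$. For individual $n$ they proved
\begin{equation}\label{CSbounds}
R_3(n)\ll n^{1/3}\log n\,(\log\log n)^4,\qquad R_4(n)\ll n^{1/2+\epsilon}.
\end{equation}
The letter $\epsilon$ always stands for an arbitrarily small positive number, not necessarily the same at each occurrence. Implied constants depend at most on $k$ and $\epsilon$. We write $x\sim X$ for $X\leq x<2X$, and $e(x)=e^{2\pi ix}$.

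Both estimates in \eqref{CSbounds} come from fixing all but the two largest variables and counting divisors. As far as we know, neither exponent has been lowered since. We do not prove \eqref{conj}, but we go below the exponent $1/3$ for every $k$.

\begin{thm}\label{three}
For every $\epsilon>0$ and every $n\geq 1$,
$$
R_3(n)\ll n^{\frac{60}{191}+\epsilon}.
$$
\end{thm}

\begin{thm}\label{allk}
Let $k\geq 4$. For every $\epsilon>0$ and every $n\geq 1$,
$$
R_k(n)\ll n^{\frac{64}{193}+\epsilon}.
$$
\end{thm}

Numerically, $60/191=0.3141\ldots$ and $64/193=0.3316\ldots$.

The case $k=3$ can also be read in terms of continued fractions. Suppose that $[\overline{x,y,z}]$ has least period three and discriminant $n^2+4$. By the classical theory, the fundamental unit of the order of this discriminant, namely $(n+\sqrt{n^2+4})/2$, is an eigenvalue of
$$
\begin{pmatrix}x&1\\1&0\end{pmatrix}
\begin{pmatrix}y&1\\1&0\end{pmatrix}
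\begin{pmatrix}z&1\\1&0\end{pmatrix}.
$$
Comparing traces gives $xyz+x+y+z=n$. Theorem \ref{three} therefore has the following consequence.

\begin{cor}
There are $O(n^{60/191+\epsilon})$ reduced quadratic irrationals of discriminant $n^2+4$ whose continued fraction has least period three.
\end{cor}

Our starting point is a count of solutions in a box. For $a\in\{0,1\}$, an integer $T\geq1$ and a real number $V\geq 1$, put
$$
N_a(n;T,V):=\#\{t,u,v\geq 1;\ t\sim T,\ u+v\leq V,\ t(uv+a)+u+v=n\}.
$$
Fixing $u+v$ and using the divisor bound, one finds
\begin{equation}\label{trivial}
N_a(n;T,V)\ll n^{\epsilon}V.
\end{equation}
In the critical range $T\asymp V\asymp n^{1/3}$ this is no better than \eqref{CSbounds}. The next lemma gives $n^{13/42+\epsilon}$ there.

\begin{lem}\label{key}
Uniformly for $a\in\{0,1\}$, $n^{1/4}\leq T\leq n^{2/5}$ and $1\leq V\leq n^{2/5}$,
$$
N_a(n;T,V)\ll n^{\frac1{14}+\epsilon}\,T^{\frac3{14}}V^{\frac12}.
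$$
\end{lem}

The idea is to take $w=uv$ as a variable. The point $(t,w+a)$ then lies close to a hyperbola, and it determines $u+v$. It comes from a solution only if $(u+v)^2-4w$ is a square. We show that this rarely happens, because the lattice points near the hyperbola are well distributed to small moduli.

The tools are Heath-Brown's square sieve \cite{HB84} and van der Corput's method, with shifts by multiples of the modulus as in \cite{HB78}. Pierce \cite{Pierce} combined the square sieve with such shifts to bound the $3$-part of class numbers. Liu, Shparlinski and Zhang \cite{LSZ} applied the square sieve to the integer parts $\lfloor n^c\rfloor$.

We use Lemma \ref{key} twice, once with $t$ the smallest of $x,y,z$ and once with $t$ the largest. The first choice alone would give Theorem \ref{three} with the exponent $8/25$. The device of permuting the variables in an asymmetric box estimate and taking a weighted geometric mean appears in work of Nunes \cite{Nunes}. For Theorem \ref{allk} we also need a bilinear version of the lemma, which is Proposition \ref{main} below.

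\section{First reductions}

From now on $n$ is large in terms of $k$. At the cost of a factor $k!$, we consider only solutions of \eqref{eq} with $x_1\leq\cdots\leq x_k$. We write
$$
b=x_1\cdots x_{k-3},\quad s=x_1+\cdots+x_{k-3},\quad (x,y,z)=(x_{k-2},x_{k-1},x_k),
$$
so that $b=1$ and $s=0$ when $k=3$. The equation becomes
\begin{equation}\label{eq2}
bxyz+s+x+y+z=n.
\end{equation}

For powers of two $B,X,Y,Z\geq 1$, let $S=S(B,X,Y,Z)$ be the number of these solutions with $b\sim B$, $x\sim X$, $y\sim Y$ and $z\sim Z$. Put $M=BX$. Then
\begin{equation}\label{dyadic}
R_k(n)\ll(\log n)^4\max S(B,X,Y,Z),
\end{equation}
the maximum being over the boxes with
\begin{equation}\label{cond}
X\leq Y\leq Z,\qquad MYZ\leq n.
\end{equation}

\begin{lem}\label{divisor}
We have $S\ll n^{\epsilon}\min(M,Y)$.
\end{lem}

\begin{proof}
There are $O(n^{\epsilon}M)$ tuples $(x_1,\ldots,x_{k-2})$ with product $m=bx<4M$. For each of them, \eqref{eq2} gives
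$$
(my+1)(mz+1)=m(n-s-x)+1,
$$
which leaves $O(n^{\epsilon})$ choices for $(y,z)$. This is the argument of \cite{CS}.

For the second bound, note that $j=s+x+y$ takes $O(Y)$ values and that
$$
z(x_1\cdots x_{k-1}+1)=n-j.
$$
Given $j$, there are $O(n^\epsilon)$ choices for $z$, and then $O(n^{\epsilon})$ for the other variables.
\end{proof}

\section{Sieving for squares}\label{sieve}

In this section and the next we work in a more general setting. Let $a\in\{0,1\}$, let $B,T$ be positive integers with $M:=BT\leq n$, and let $1\leq V\leq n^{1/2}$. Suppose that a polynomial $c_b$ with integer coefficients is given for each integer $b\sim B$. Let $\cN$ be the number of quadruples $(b,t,u,v)$ of positive integers such that
\begin{equation}\label{system}
b\sim B,\quad t\sim T,\quad btuv+u+v=c_b(t),\quad |bt(uv+a)-n|\leq V.
\end{equation}

\begin{prop}\label{main}
Let $Q,R\geq 1$ be real numbers with $4Q^2R\leq T$, and put
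$$
L=\max(B,T),\qquad \Phi=\frac{nQ^2R}{VT},\qquad
\Lambda=\min\left\{\Big(\frac{\Phi}{L^2}\Big)^{\frac12},\Big(\frac{\Phi}{L^4}\Big)^{\frac1{14}}\right\}.
$$
Then, uniformly in the polynomials $c_b$,
$$
\cN\ll n^{\epsilon}\left(\frac VQ+QM\Big(\frac1R+\frac{MT}{n}+\Lambda\Big)^{\frac12}\right).
$$
\end{prop}

We first reduce the proposition to an estimate for an exponential sum. Fix a smooth function $\phi\geq0$ that is supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Set
$$
\eta=\frac VM,\qquad \xi=\xi(b,t)=\frac n{bt}-a.
$$
For a function $g$ of three integer variables, define
$$
\Sigma(g):=\sum_{b\sim B}\sum_{t\sim T}\sum_{w\in\Z}\phi\Big(\frac{w-\xi}{\eta}\Big)g(b,t,w).
$$

A solution of \eqref{system} gives a triple $(b,t,w)$ with $w=uv$. The weight of this triple is $1$, since $|w-\xi|\leq V/(bt)\leq\eta$. The triple determines $uv$ and $u+v$, so it comes from at most two solutions. On the other hand, every triple of nonzero weight satisfies $|bt(w+a)-n|\leq 8V<n$. The divisor bound thus gives
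\begin{equation}\label{mass}
\cN\leq 2\Sigma(1)\ll n^{\epsilon}V.
\end{equation}
This proves the proposition when $Q<(\log n)^2$, so we assume that $Q\geq(\log n)^2$.

Given $b$ and $t$, write $m=bt$, $c=c_b(t)$ and
$$
D(w)=(c-mw)^2-4w=m^2w^2-2(mc+2)w+c^2.
$$
The discriminant of this polynomial is $16(mc+1)$. For an odd prime $p$, let
$$
\psi_p(b,t,w)=
\begin{cases}
0,&\text{if }p\mid mc+1,\\
1,&\text{if }p\nmid mc+1\text{ and }D(w)\text{ is a square modulo }p,\\
-1,&\text{otherwise},
\end{cases}
$$
where $0$ counts as a square. This function has period $p$ both in $t$ and in $w$.

\begin{lem}\label{local}
For all $b$, $t$ and all $h\in\Z$,
$$
\Big|\sum_{w\bmod p}\psi_p(b,t,w)\,e\Big(\frac{hw}p\Big)\Big|\leq
\begin{cases}1,&\text{if }p\mid h,\\ 4\sqrt p,&\text{if }p\nmid h.\end{cases}
$$
\end{lem}

\begin{proof}
We may suppose that $p\nmid mc+1$. Then $\psi_p$ is the Legendre symbol $\big(\frac{D(w)}p\big)$ plus the indicator function of the roots of $D$ modulo $p$.

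If $p\mid m$, then $D(w)\equiv c^2-4w$ has one root and the Legendre symbols sum to $0$. If $p\nmid m$, then $D$ is a separable quadratic whose leading coefficient is a square. It has no root or two roots, and the symbols sum to $-1$. This settles the case $p\mid h$.

When $p\nmid h$, Weil's theorem \cite{Weil} gives
$$
\Big|\sum_{w\bmod p}\Big(\frac{D(w)}p\Big)e\Big(\frac{hw}p\Big)\Big|\leq2\sqrt p
$$
for any separable $D$ of degree one or two. The roots contribute at most $2$.
\end{proof}

Let $P\gg Q/\log Q$ be the number of primes in $(Q,2Q]$. For a triple that comes from a solution, we have
$$
D(w)=(u-v)^2,\qquad 0<mc+1=(mu+1)(mv+1)\leq 16n^2.
$$
Hence $\psi_p(b,t,w)=1$ for all but $O(\log n)$ of these primes, and it vanishes for the others. As $Q\geq(\log n)^2$, it follows that
$$
\sum_{Q<p\leq 2Q}\psi_p(b,t,w)\geq \frac P2.
$$
We square this sum, extend the summation to all triples by positivity, and expand the square. Using \eqref{mass} for the diagonal terms, we obtain
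\begin{equation}\label{squaresieve}
\cN\ll\frac{n^{\epsilon}V}{Q}+\max_{Q<p_1<p_2\leq 2Q}|\Sigma(\psi_{p_1}\psi_{p_2})|.
\end{equation}

Fix such a pair of primes, and put $q=p_1p_2$ and
$$
G(b,t;h)=\sum_{w\bmod q}\psi_{p_1}(b,t,w)\,\psi_{p_2}(b,t,w)\,e\Big(\frac{hw}q\Big).
$$
This has period $q$ in $t$. By the Chinese remainder theorem and Lemma \ref{local},
$$
|G(b,t;0)|\leq1,\qquad |G(b,t;h)|\leq 32Q\quad(h\in\Z).
$$
With $\widehat\phi(y)=\int\phi(x)e(-xy)\,dx$, Poisson summation in $w$ yields
$$
\Sigma(\psi_{p_1}\psi_{p_2})=\frac\eta q\sum_{h\in\Z}\widehat\phi\Big(\frac{h\eta}q\Big)e\Big(\frac{ha}{q}\Big)
\sum_{b\sim B}\sum_{t\sim T}G(b,t;h)\,e\Big(-\frac{hn}{qbt}\Big).
$$
The term $h=0$ is $O(M\eta/q)=O(V/Q^2)$. Since $\widehat\phi$ decays rapidly and $QM\leq n^2$, the terms with $|h|>n^{\epsilon}q/\eta$ contribute $O(1)$. Moreover
$$
\frac\eta q\sum_{h\neq0}\Big|\widehat\phi\Big(\frac{h\eta}q\Big)\Big|\ll1,
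$$
whatever the size of $\eta/q$. Taking complex conjugates where necessary, we deduce from \eqref{squaresieve} that
\begin{equation}\label{reduced}
\cN\ll \frac{n^{\epsilon}V}Q+Q\sup|U|+1,\qquad
U=\sum_{b\sim B}\sum_{t\sim T}\gamma(b,t)\,e\Big(\frac{hn}{qbt}\Big).
\end{equation}
The supremum is over the positive integers $q,h$ with
\begin{equation}\label{ranges}
q\leq 4Q^2,\qquad h\leq \frac{4n^{\epsilon}Q^2M}V,
\end{equation}
and over the functions $\gamma$ with $|\gamma|\leq1$ that have period $q$ in $t$. It is taken to be zero if there is no such $h$.

\section{Estimating the exponential sum}

We need van der Corput's estimates in the following form.

\begin{lem}[see {\cite[Theorems 2.1, 2.2 and 2.9]{GK}}]\label{vdC}
Let $L\geq1$ and $F>0$. Let $f$ be a real function of class $C^4$ on an interval $I\subseteq[L,2L]$, with $|f^{(i)}|\asymp FL^{-i}$ on $I$ for $1\leq i\leq 4$. Then
$$
\frac1L\sum_{l\in I}e(f(l))\ll
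\min\left\{\Big(\frac{F}{L^2}\Big)^{\frac12},\Big(\frac{F}{L^4}\Big)^{\frac1{14}}\right\}+\frac1F.
$$
\end{lem}

\begin{proof}[Proof of Proposition \ref{main}]
Let $U$ be as in \eqref{reduced} and let $K=\lfloor R\rfloor$, so that $qK\leq T$. Define $f_b(t)=e(hn/(qbt))$ if $t\sim T$, and $f_b(t)=0$ for all other integers $t$. Since $\gamma$ has period $q$ in $t$,
$$
KU=\sum_{b\sim B}\ \sum_{0\leq t<2T}\gamma(b,t)\sum_{r=1}^Kf_b(t+qr).
$$
The Cauchy--Schwarz inequality in $(b,t)$ removes the coefficients $\gamma$ and gives
\begin{equation}\label{weyl}
|U|^2\ll\frac{M^2}{R}+\frac MR\sum_{1\leq r<K}|W_r|,
\end{equation}
where
$$
W_r=\sum_{b\sim B}\sum_{t\in\Z}f_b(t)\overline{f_b(t+qr)}
=\sum_{b\sim B}\ \sum_{T\leq t<2T-qr}e\Big(\frac{hrn}{bt(t+qr)}\Big).
$$

Put $F=hrn/(MT)$. By \eqref{ranges},
$$
\frac n{MT}\leq F\ll n^{\epsilon}\Phi.
$$
The $i$-th derivative of the phase with respect to $b$ has order of magnitude $FB^{-i}$. With respect to $t$ it has order of magnitude $FT^{-i}$, because $qr\leq T$ and all the terms in Leibniz's formula for $t^{-1}(t+qr)^{-1}$ have the same sign. We apply Lemma \ref{vdC} to the variable of size $L$ and sum trivially over the other one. The result is
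$$
W_r\ll n^{\epsilon}M\Big(\Lambda+\frac{MT}n\Big).
$$
We insert this in \eqref{weyl} and then in \eqref{reduced}. The term $1$ in \eqref{reduced} is at most $QMR^{-1/2}$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Take $B=1$ and $c_1(t)=n-at$. Then $M=L=T$ and $\cN=N_a(n;T,V)$. Let
$$
Q=V^{\frac12}T^{-\frac3{14}}n^{-\frac1{14}},\qquad R=T^{\frac87}n^{-\frac27}.
$$
The bound to be proved is $\cN\ll n^{\epsilon}V/Q$. By \eqref{trivial} we may suppose that $Q\geq1$. The hypotheses on $T$ and $V$ give $R\geq1$ and
$$
\frac{Q^2R}{T}=VT^{-\frac27}n^{-\frac37}\leq n^{-\frac1{10}},
$$
so Proposition \ref{main} applies. Here $\Phi=n^{4/7}T^{-2/7}$, whence $\Lambda\leq\Phi^{1/2}/T=1/R$. Also $T^2/n\leq1/R$, because $T\leq n^{2/5}\leq n^{9/22}$. Therefore
$$
\cN\ll n^{\epsilon}\Big(\frac VQ+\frac{QT}{R^{1/2}}\Big),
$$
and both terms in parentheses equal $n^{1/14}T^{3/14}V^{1/2}$.
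\end{proof}

\section{Applying Lemma \ref{key} in two ways}

Let $k=3$, so that $B=1$ and $M=X$, and consider a box satisfying \eqref{cond}. Lemma \ref{divisor} gives
\begin{equation}\label{first}
S\ll n^{\epsilon}X,
\end{equation}
which is enough if $X\leq n^{60/191}$. Otherwise
$$
n^{\frac{60}{191}}<X\leq Y\leq Z\leq n^{\frac{71}{191}}.
$$

The equation can be written either as $x(yz+1)+y+z=n$ or as $z(xy+1)+x+y=n$. Thus
$$
S\leq\min\{N_1(n;X,4Z),\,N_1(n;Z,4Y)\}.
$$
Since $1/4<60/191$ and $71/191<2/5$, Lemma \ref{key} applies to both quantities, and
\begin{equation}\label{second}
S\ll n^{\frac1{14}+\epsilon}X^{\frac3{14}}Z^{\frac12},\qquad
S\ll n^{\frac1{14}+\epsilon}Z^{\frac3{14}}Y^{\frac12}.
\end{equation}
We raise the three estimates in \eqref{first} and \eqref{second} to the powers $37$, $56$ and $98$ respectively and multiply them. This gives
$$
S^{191}\ll n^{\epsilon}\cdot X^{37}\cdot n^4X^{12}Z^{28}\cdot n^7Z^{21}Y^{49}
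=n^{11+\epsilon}(XYZ)^{49}\leq n^{60+\epsilon}.
$$
In view of \eqref{dyadic}, Theorem \ref{three} is proved.

\section{Conclusion}

It remains to treat $k\geq4$. Put $\nu=n^{1/193}$. By \eqref{dyadic}, we have to show that $S\ll n^{\epsilon}\nu^{64}$ for every box satisfying \eqref{cond}. Lemma \ref{divisor} allows us to assume that $M,Y\geq\nu^{64}$. Then \eqref{cond} implies
\begin{equation}\label{critical}
MZ\leq\nu^{129},\qquad \nu^{64}\leq M\leq\nu^{65},\qquad \nu^{64}\leq Z\leq\nu^{65}.
\end{equation}

Suppose first that $X<4\nu^4$. The sum $\sigma=x_1+\cdots+x_{k-2}$ is then at most $8k\nu^4$. The product $m=x_1\cdots x_{k-2}$ lies in $[M,4M)$, and each of its values comes from $O(n^{\epsilon})$ tuples. Since $myz+y+z=n-\sigma$, we have
$$
S\ll n^{\epsilon}\sum_{\sigma\leq 8k\nu^4}\ \sum_{T\in\{M,2M\}}N_0(n-\sigma;T,4Z).
$$
By \eqref{critical}, the hypotheses of Lemma \ref{key} hold with $n-\sigma$ in place of $n$. Hence
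$$
S\ll n^{\epsilon}\nu^4\big(n(MZ)^3Z^4\big)^{\frac1{14}}
\leq n^{\epsilon}\nu^{4+(193+387+260)/14}=n^{\epsilon}\nu^{64}.
$$

Suppose now that $X\geq4\nu^4$. We split the tuples $(x_1,\ldots,x_{k-3})$ with product $b\sim B$ into $O(n^{\epsilon})$ classes, in each of which $b$ determines the tuple. Within a class, $s=s(b)$ is a function of $b$, and we set $s(b)=0$ for the values of $b$ that do not occur. By \eqref{eq2}, every solution from this class satisfies \eqref{system} with
$$
(t,u,v)=(x,y,z),\quad a=0,\quad T=X,\quad V=2kZ,\quad c_b(t)=n-s(b)-t.
$$
We apply Proposition \ref{main} with
$$
Q=Z\nu^{-64},\qquad R=\nu^2.
$$
This is allowed, because $1\leq Q\leq\nu$ and so $4Q^2R\leq4\nu^4\leq X$.

With $L=\max(B,X)$ we have $XL\geq M$ and $L\geq M^{1/2}$, so that $XL^4\geq M^{5/2}$. Also $\Phi\leq\nu^{67}Z/X$. It follows from \eqref{critical} that
$$
\frac{\Phi}{L^4}\leq\frac{\nu^{67}Z}{M^{5/2}}\leq\nu^{67+65-160}=\nu^{-28},
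\qquad
\frac{MX}n\leq\frac{M^2}{n}\leq\nu^{-63}.
$$
In particular $\Lambda\leq\nu^{-2}$. Summing over the classes, we arrive at
$$
S\ll n^{\epsilon}\Big(\frac ZQ+\frac{QM}{\nu}\Big)
=n^{\epsilon}\big(\nu^{64}+MZ\nu^{-65}\big)\ll n^{\epsilon}\nu^{64}.
$$
The two cases together establish Theorem \ref{allk}.

\end{document}
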